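\documentclass{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage[mathscr]{euscript}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Bd}{\mathrm{Bd}}
\newcommand{\rvec}{\mathbb{R}_{\mathrm{Vec}}}
\newcommand{\dimcm}{\dim_{\mathrm{CM}}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Fact}[Thm]{Fact}
\newtheorem{Lem}[Thm]{Lemma}

\begin{document}

\title{Coarse dimension and dense linear images via the pigeonhole principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E \subseteq \R$ have positive coarse Minkowski dimension.
Walsberg showed that some cartesian power of $E$ has a dense linear image in $\R$.
We prove this with one application of the pigeonhole principle and one of the Baire category theorem.
We also give a direct proof of the consequence for logic: if $E$ is nowhere dense as well, then the expansion of the ordered real vector space by $E$ defines all Borel sets.
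\end{abstract}

\maketitle

\section{Introduction}

\noindent
For bounded $X \subseteq \R$, write $\mathscr{N}(X)$ for the number of integers $k$ such that $[k,k+1]$ meets $X$.
For $E \subseteq \R$ and $r>0$, write $E(r) = E \cap (-r,r)$.
The \textbf{coarse Minkowski dimension} of $E$ is\footnote{The logarithm in the numerator is missing from the displayed definition in the arXiv version of \cite{W}. The description of $\dimcm$ given there as an infimum of exponents shows that this is a misprint. Statement numbers in \cite{W} refer to that version.}
$$ \dimcm(E) = \limsup_{r \to \infty} \frac{\log \mathscr{N}(E(r))}{\log r}. $$
So $\dimcm(E)>0$ exactly when, for some $s>0$, the inequality $\mathscr{N}(E(r)) \geq r^s$ holds for arbitrarily large $r$.
Our purpose is to give a short proof of the following theorem, whose first assertion is due to Walsberg \cite[Theorem 1.1]{W}.

\begin{Thm}\label{thm:dense}
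Let $E \subseteq \R$ have positive coarse Minkowski dimension.
Then there are $N \geq 1$ and a linear map $T : \R^N \to \R$ for which $T(E^N)$ is dense in $\R$.
More precisely, if $n \dimcm(E) > 1$, then
$$ \{ a \cdot (x - y) : x,y \in E^n \} $$
is dense in $\R$ for a comeager set of $a \in \R^n$.
\end{Thm}

\noindent
The first assertion follows from the second on taking $N = 2n$ and $T(x,y) = a \cdot (x-y)$.
The strict inequality is needed, as $E = \Z$ and $n=1$ show.

\medskip\noindent
The proof in \cite{W} takes place in the plane.
A study of wedges shows that, for $F\subseteq\R$, either $F^4$ has a dense linear image or some projection embeds $F^2$ quasi-isometrically in the line.
The product formula and quasi-isometry invariance of $\dimcm$ show that such an embedding doubles the dimension.
A contradiction is reached by choosing $F$ of nearly maximal dimension among all linear images of powers of $E$.

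\medskip\noindent
We need none of these steps.
When $n \dimcm(E)>1$, the pigeonhole principle shows that \emph{every} linear functional takes nearly the same value at two far apart points of $E^n$.
A small change in one coefficient then sends the difference of these points to any prescribed number, and the Baire category theorem finishes the proof.

\medskip\noindent
Theorem~\ref{thm:dense} was proved for the sake of an application to definability.
Let $\rvec$ denote $(\R,<,+,0,(x \mapsto \lambda x)_{\lambda \in \R})$, and let $\Bd(E)$ denote the boundary of $E$.
Throughout, definitions may use real parameters.

\begin{Thm}\label{thm:borel}
Let $E \subseteq \R$, and assume that there is no nonempty open interval in which both $E$ and its complement are dense.
If $\dimcm(\Bd(E))>0$, then all Borel subsets of all $\R^k$ are definable in $(\rvec,E)$.
This applies in particular when $E$ is nowhere dense and $\dimcm(E)>0$.
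\end{Thm}

\noindent
For bounded Borel sets this is \cite[Theorem 1.4]{W}.
It is deduced there from Theorem~\ref{thm:dense} and from results of Hieronymi and Tychonievich \cite{HT} and of Fornasiero, Hieronymi, and Walsberg \cite{FHW}.
The methods of those papers also handle unbounded sets in this situation.
In Section~\ref{sec:borel} we replace the appeal to them by a direct argument.
That section plays no part in the proof of Theorem~\ref{thm:dense}.

\medskip\noindent
Several of our ingredients are borrowed.
Passing to a difference set and applying the Baire category theorem are both done in \cite[Section 3]{W}.
The use of difference sets in this subject goes back to an argument of Falconer in Fornasiero, Hieronymi, and Miller \cite{FHM}.
Boshernitzan \cite{B} perturbs a functional at a distant point in the same way as we do, in proving that a generic projection of a closed discrete planar set is dense or discrete.
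Lawton \cite{L} applies Baire category to projections of subsets of lattices.
The counting is the classical box argument of Dirichlet, as used in Siegel's lemma.
Our contribution is to apply it directly in $E^n$, which makes the geometry and the dimension doubling unnecessary.

\medskip\noindent
Lemma~\ref{lem:code} below is a streamlined form of the coding in \cite{HT}.
From that paper come the best approximations from the left, the device of freezing the approximations to one parameter while those to another advance, and the use of one parameter to mark stages.
Choosing scalars outside a countable field is taken from the proof of \cite[Theorem C]{FHW}.

\section{Metric notions}

\noindent
Call $A \subseteq \R$ \textbf{$m$-separated} if distinct points of $A$ are at distance at least $m$.
We record two elementary facts.
Only the first is used for Theorem~\ref{thm:dense}.

\begin{Fact}\label{fact:sep}
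Let $m$ be a positive integer.
Every bounded $X \subseteq \R$ has an $m$-separated subset with at least $\mathscr{N}(X)/(m+1)$ elements.
\end{Fact}

\begin{proof}
Among the integers $k$ such that $[k,k+1]$ meets $X$, keep those in a most frequent residue class modulo $m+1$.
For each of these pick one point of $X \cap [k,k+1]$.
\end{proof}

\begin{Fact}\label{fact:near}
Let $D,F \subseteq \R$.
If each point of $F$ is at distance at most one from some point of $D$, then $\dimcm(F) \leq \dimcm(D)$.
\end{Fact}

\begin{proof}
If $[k,k+1]$ meets $F(r)$, then $[k-1,k+2]$ meets $D(r+1)$.
Hence $\mathscr{N}(F(r)) \leq 3 \mathscr{N}(D(r+1))$.
\end{proof}

\section{Proof of Theorem~\ref{thm:dense}}

\noindent
We write $\|a\| = |a_1| + \cdots + |a_n|$ for $a \in \R^n$, and $e_1,\ldots,e_n$ for the standard basis.

\begin{proof}
Suppose $n\dimcm(E)>1$, so that
\begin{equation}\label{eq:growth}
\limsup_{r \to \infty} \frac{\mathscr{N}(E(r))^n}{r} = \infty.
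\end{equation}
For a nonempty open interval $I$, consider the open set
$$ U_I = \{ a \in \R^n : a \cdot (x-y) \in I \text{ for some } x,y \in E^n \}. $$
We want $a$ to lie in $U_I$ for every $I$ with rational endpoints.
By the Baire category theorem it is enough to show that each $U_I$ is dense.

Fix $a \in \R^n$, $t \in I$, and a positive integer $m$.
By \eqref{eq:growth} and Fact~\ref{fact:sep} there are $r>0$ and an $m$-separated $A \subseteq E(r)$ with $|A|^n > 2\|a\|r + 1$.
The map $x \mapsto a \cdot x$ sends $A^n$ into an interval of length $2\|a\|r$.
By the pigeonhole principle there are distinct $x,y \in A^n$ such that $v = x-y$ satisfies $|a \cdot v| \leq 1$.
Since $A$ is $m$-separated, $|v_i| \geq m$ for some $i$.
Put
$$ b = a + \frac{t - a \cdot v}{v_i}\, e_i. $$
Then $b \cdot v = t$, so $b \in U_I$, and $\|b - a\| \leq (|t|+1)/m$.
As $m$ was arbitrary, $a$ lies in the closure of $U_I$.
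\end{proof}

\noindent
The position of the interval $(-r,r)$ was irrelevant.
So the conclusion holds whenever $\mathscr{N}(E \cap J)^n / \mathrm{length}(J)$ is unbounded as $J$ ranges over bounded intervals of length at least one.
For example, $\{2^j + i : i,j \in \Z,\ 0 \leq i \leq j\}$ satisfies this with $n=2$, although its coarse Minkowski dimension is zero.

\section{Proof of Theorem~\ref{thm:borel}}\label{sec:borel}

\noindent
Call a subset of $\R$ \textbf{locally finite} if its bounded subsets are finite.
We first reduce to such sets.

\begin{Lem}\label{lem:discrete}
Let $F \subseteq \R$ be closed and nowhere dense.
Then $(\rvec,F)$ defines a locally finite set $D$ such that each point of $F$ is at distance at most one from some point of $D$.
\end{Lem}

\begin{proof}
For $x \in F$ let $\ell(x)$ be the largest $t \in [0,1]$ such that $(x,x+t)$ misses $F$.
For every $\varepsilon>0$ the set $\{x \in F : \ell(x) \geq \varepsilon\}$ is $\varepsilon$-separated, hence locally finite.
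Let $D$ be the definable set of points that maximize $\ell$ on $F \cap [y,y+1]$ for some $y \in F$.

For each $i \in \Z$ pick $z_i \in (i/2,(i+1)/2) \setminus F$.
If $y \in F$, then $[y,y+1]$ contains some $z_i$.
The largest point $x_i$ of $F$ below $z_i$ then lies in $[y,y+1]$ and has $\ell(x_i)>0$.
So $\ell$ attains a maximum on $F \cap [y,y+1]$, and therefore $D$ meets $[y,y+1]$.
This maximum is at least $\ell(x_i)$, and only finitely many $i$ arise as $y$ ranges over a bounded set.
Thus $\ell$ is bounded away from zero on bounded subsets of $D$, and so $D$ is locally finite.
\end{proof}

\begin{Lem}\label{lem:code}
Let $D \subseteq \R$ be locally finite, and let $T : \R^N \to \R$ be linear with $T(D^N)$ dense in $\R$.
Then $(\rvec,D)$ defines every closed subset of every $\R^k$.
\end{Lem}

\noindent
The proof produces a definable function $g$ with dense graph, and then shows that a suitable sequence of points on the graph is definable from a few real parameters.

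\begin{proof}
The set $P = T(D^N)$ is countable.
So we can choose $\lambda_1,\ldots,\lambda_k\in\R$ such that $1,\lambda_1,\ldots,\lambda_k$ are linearly independent over the field generated by $P$.
Let $S = P + \lambda_1 P + \cdots + \lambda_k P$, and define $g : S \to \R^k$ by
$$ g(u_0 + \lambda_1 u_1 + \cdots + \lambda_k u_k) = (u_1,\ldots,u_k) \qquad (u_0,\ldots,u_k \in P). $$
The graph of $g$ is the image of $P^{k+1}$ under an invertible linear map, so it is definable and dense in $\R^{k+1}$.
Define $S_r$ in the same way as $S$, with $D(r)$ in place of $D$.
Then $(S_r)_{r>0}$ is an increasing definable family of finite sets with union $S$.

Let $C \subseteq \R^k$ be closed and nonempty.
Take a sequence $y_0,y_2,y_4,\ldots$ whose subsequential limits are exactly the points of $C$.
We choose reals $0<r_0<r_1<\cdots$ tending to infinity and points $s_j \in S_{r_j}$ such that, for all $j \geq 0$,
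\begin{enumerate}
\item[(i)] $s_j < s_{j+2} < s_j + 2^{-j}$, and $(s_j,s_{j+2}]$ misses $S_{r_{j+1}}$;
\item[(ii)] $\|g(s_{j+2}) - y_j\| < 2^{-j}$ if $j$ is even.
\end{enumerate}
Start with any $s_0,s_1 \in S$ and suitably large $r_0<r_1$.
As $S_{r_{j+1}}$ is finite, (i) only asks that $s_{j+2}$ lie in a certain nonempty open interval.
As the graph of $g$ is dense, some $s_{j+2} \in S$ satisfies both conditions.
Then take $r_{j+2} > r_{j+1}+1$ so large that $s_{j+2} \in S_{r_{j+2}}$.

By (i) the even terms $s_j$ increase to a limit $c$, and the odd terms increase to a limit $c'$.
For $r \geq r_1$ let $p(r)$ be the largest element of $S_r$ less than $c$, and let $q(r)$ be the largest element of $S_r$ less than $c'$.
The functions $p$ and $q$ are definable and nondecreasing.
For even $j$ the interval $(s_j,c)$ is the union of $(s_j,s_{j+2}], (s_{j+2},s_{j+4}], \ldots$, so by (i) it misses $S_{r_{j+1}}$.
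The same holds for $(s_j,c')$ when $j$ is odd.
Hence, for $j \geq 1$,
\begin{equation}\label{eq:steps}
p = s_j \text{ on } [r_j,r_{j+1}] \text{ if $j$ is even}, \qquad q = s_j \text{ on } [r_j,r_{j+1}] \text{ if $j$ is odd}.
\end{equation}

We claim that the definable set
$$ X = \{ s : p(r) = p(r') = s \text{ and } q(r) \neq q(r') \text{ for some } r' > r \geq r_1 \} $$
equals $\{s_2,s_4,\ldots\}$.
For even $j \geq 2$, the pair $r = r_j$, $r' = r_{j+1}$ witnesses $s_j \in X$, since $q(r_j) = s_{j-1}$ and $q(r_{j+1}) = s_{j+1}$.
Conversely, let $r,r'$ witness $s \in X$.
By \eqref{eq:steps}, the interval $[r,r']$ is not contained in any $[r_j,r_{j+1}]$ with $j$ odd, so it meets one with $j \geq 2$ even.
Since $p$ is constant on $[r,r']$, we get $s = s_j$.
This proves the claim.

By (ii), a point $y$ belongs to $C$ if and only if $(c,y)$ belongs to the closure of $\{(s,g(s)) : s \in X\}$.
So $C$ is definable.
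\end{proof}

\noindent
The last step uses one classical theorem: every nonempty Borel subset of $\R^k$ is a continuous image of the Baire space, and hence of the homeomorphic space $\R \setminus \Q$ \cite[Theorems 7.7 and 13.7]{K}.

\begin{proof}[Proof of Theorem~\ref{thm:borel}]
The set $\Bd(E)$ is definable and closed, and by hypothesis it contains no interval.
Apply Lemma~\ref{lem:discrete} to it to obtain a definable locally finite set $D$.
Fact~\ref{fact:near} gives $\dimcm(D)>0$.
By Theorem~\ref{thm:dense} and Lemma~\ref{lem:code}, all closed subsets of all $\R^k$ are definable.

In particular $\Q$ is definable, being a projection of the closed set $\{(i/j,j) : i,j \in \Z,\ j \geq 1\}$.
Write a nonempty Borel set $B \subseteq \R^k$ as the image of a continuous $f : \R \setminus \Q \to \R^k$.
The graph of $f$ is the intersection of a closed set with $(\R \setminus \Q) \times \R^k$.
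So $f$ is definable, and therefore so is $B$.
For the final assertion, note that a nowhere dense set is contained in its boundary.
\end{proof}

\begin{thebibliography}{9}

\bibitem{B}
M.~Boshernitzan, \emph{A dichotomy for projections of planar sets}, preprint, 2012, arXiv:1203.0669.

\bibitem{FHM}
A.~Fornasiero, P.~Hieronymi, and C.~Miller, \emph{A dichotomy for expansions of the real field}, Proc. Amer. Math. Soc. \textbf{141} (2013), 697--698.

\bibitem{FHW}
A.~Fornasiero, P.~Hieronymi, and E.~Walsberg, \emph{How to avoid a compact set}, Adv. Math. \textbf{317} (2017), 758--785.

\bibitem{HT}
P.~Hieronymi and M.~Tychonievich, \emph{Interpreting the projective hierarchy in expansions of the real line}, Proc. Amer. Math. Soc. \textbf{142} (2014), 3259--3267.

\bibitem{K}
A.~S. Kechris, \emph{Classical descriptive set theory}, Graduate Texts in Mathematics, vol.~156, Springer, New York, 1995.

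\bibitem{L}
W.~M. Lawton, \emph{Topological and Diophantine properties of lattice subset projections}, preprint, 2026, arXiv:2606.01040.

\bibitem{W}
E.~Walsberg, \emph{Coarse dimension and definable sets in expansions of the ordered real vector space}, Illinois J. Math. \textbf{64} (2020), no.~2, 141--149, arXiv:1903.00736.

\end{thebibliography}

\end{document}
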